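\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\FM}{\operatorname{FMat}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\m}{^{-1}}
\newcommand{\de}{\delta}

\title[Graded algebras which are stably partial crossed products]
{Frames and graded algebras which are stably partial crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

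\begin{document}

\begin{abstract}
For an arbitrary algebra $\B$ graded by a group $G$ and an arbitrary
infinite set $X$, we give a necessary and sufficient condition for the
algebra $\FM_X(\B)$ of finitely supported matrices to be a crossed
product by a twisted partial action of $G$. Neither local units nor
non-degeneracy are assumed. If $\B_g\B_{g\m}\B_g=\B_g$ and the ideals
$\B_g\B_{g\m}$ have locally finite partitions of unity, then $\B$ is
shown to be stably a crossed product by an untwisted partial action,
and no larger class of $s$-unital ideals has this property. On the other
hand, every group with more than two elements has a twisted partial
action whose twisting cannot be removed by stabilization.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the study of graded $C^*$-algebras is that, after
tensoring with the compact operators, a grading comes from a dynamical
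system. Using the Brown--Green--Rieffel theorem \cite{BGR}, Exel
\cite{E} proved that every separable Fell bundle is stably the bundle
of a twisted partial action. For discrete groups Sehnem showed that the
twisting can then be dispensed with (see \cite{S} and
\cite[Chapter 27]{Ebook}), as Packer and Raeburn \cite{PR} had done for
global actions.

The algebraic theory is due to Dokuchaev, Exel and Sim\'on \cite{DES}.
Let $\B=\bigoplus_{g\in G}\B_g$ be a graded algebra and write
$\D_g=\B_g\B_{g\m}$. Crossed products by twisted partial actions satisfy
\begin{equation}\label{psg}
\B_g\B_{g\m}\B_g=\B_g\qquad(g\in G).
\end{equation}
Theorem 6.1 of \cite{DES} recognizes them among the homogeneously
non-degenerate algebras, by means of (\ref{psg}) and certain multipliers
of linking algebras. It leads to the stable theorem
\cite[Theorem 8.5]{DES}: if (\ref{psg}) holds and every $\D_g$ has
orthogonal local units, then for a large enough set $X$ the algebra
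$\FM_X(\B)$ of $X\times X$-matrices with finitely many non-zero entries
is a crossed product by a twisted partial action. By
\cite[Example 9.3]{DES}, arbitrary local units do not suffice.

The later stable isomorphism theorems for partial actions known to us
keep the hypothesis of orthogonal local units. Abadie, Dokuchaev, Exel
and Sim\'on \cite{ADES} proved one for Morita equivalent $s$-unital
partial actions. Abadie, Dokuchaev and Exel \cite{ADE} showed that any
algebra with (\ref{psg}) is strongly-graded-equivalent to a partial skew
group algebra, and that in the presence of orthogonal local units such
an equivalence yields a stable graded isomorphism. Together these facts
remove the twisting in the setting of \cite[Theorem 8.5]{DES}. For
ungraded rings, Ara \cite{Ara} proved that Morita equivalent
$\sigma$-unital rings are stably isomorphic. However, a crossed product
need not have units of any kind, so hypotheses of this sort cannot tell
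exactly which graded algebras are stably crossed products.

Our purpose is to answer that question for all graded algebras. The main
result, Theorem~\ref{main}, says that for an infinite set $X$ the
algebra $\FM_X(\B)$ is a crossed product by a twisted partial action
\emph{if and only if} (\ref{psg}) holds and, for each $g\in G$, the
identity operator of $\D_g$ is a locally finite sum
$$1=\sum_{x\in X}p_xq_x,$$
in which $p_x$ and $q_x$ are partially defined multipliers of $\B$ of
degrees $g$ and $g\m$. We call such a family a frame. No relation is
required between the frames of different degrees. Since the same $X$
occurs on both sides of the equivalence, the theorem also determines
which infinite matrix sizes work.

Partial multipliers are introduced in Section~\ref{sec:mult}. They are
modelled on the maps of \cite[Lemma 5.1]{DES}, and taking them as the
basic objects we obtain in Section~\ref{sec:crit} an unstable criterion
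which needs no non-degeneracy. As in \cite{DES}, stabilization rests on
the Eilenberg trick. In Section~\ref{sec:pairs} we apply it to a left
module and a right module simultaneously, keeping track of a pairing
between them. This replaces the finitely determined maps of \cite{DES},
whose construction is what required orthogonal idempotents. The main
theorem follows in Section~\ref{sec:stable}. Paired modules are a
standard tool of non-unital Morita theory (cf.\ \cite{AM}), and the idea
that a frame exhibits a module as a summand of a standard one comes from
Hilbert modules: see Frank and Larson \cite{FL} and, for frames of
multipliers, Raeburn and Thompson \cite{RT}.

In Section~\ref{sec:untwist} we use the canonical partial action of
\cite{ADE} to show that a variant of the frame condition removes the
twisting (Theorem~\ref{untwist}). For strongly graded algebras this
variant is necessary and sufficient; in general we only claim
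sufficiency. In Section~\ref{sec:pou} frames are built from locally
finite partitions of unity in the $\D_g$'s. The resulting
Theorem~\ref{pou} contains \cite[Theorem 8.5]{DES}, its untwisted form
and Ara's theorem. It applies to every countably generated algebra with
(\ref{psg}) and $s$-unital $\D_g$'s, and to convolution algebras of
\'etale groupoids, where non-zero idempotents may be absent.
Proposition~\ref{optimal} shows that the class of ideals allowed in
Theorem~\ref{pou} cannot be enlarged by any $s$-unital algebra.

Section~\ref{sec:ex} contains two counterexamples. The first shows that
\cite[Theorem 6.1]{DES} is false without non-degeneracy, so that a change
of multipliers is unavoidable. The second, Theorem~\ref{persistent},
gives for each group of order at least three a twisted partial crossed
product which is not stably an untwisted one. Thus the Packer--Raeburn
trick fails for partial group actions on algebras. A failure of this
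trick for inverse semigroup actions on $C^*$-algebras was found by Buss
and Meyer \cite{BM}.

\section{Partial multipliers of graded algebras}\label{sec:mult}

Algebras are associative, possibly non-unital, over a commutative unital
ring $k\neq0$, and module maps are $k$-linear. The product of two
$k$-submodules is the span of the products of their elements. We write
$be_{ij}$ for the matrix with $b$ at position $(i,j)$ and zeros
elsewhere. The $g$-component of $\FM_X(\B)$ is always $\FM_X(\B_g)$, and
$\supp\B=\{g\in G:\B_g\neq0\}$.

Following \cite[Definition 2.1]{DES}, a \emph{twisted partial action}
$\Theta$ of $G$ on an algebra $\A$ consists of ideals $\E_g$ of $\A$,
isomorphisms $\theta_g:\E_{g\m}\to\E_g$ and invertible multipliers
$w_{g,h}$ of $\E_g\E_{gh}$, such that for all $g,h,t\in G$:
\begin{enumerate}
\item[(T1)] $\E_g^2=\E_g$ and $\E_g\E_h=\E_h\E_g$;
\item[(T2)] $\E_1=\A$ and $\theta_1$ is the identity;
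\item[(T3)] $\theta_g(\E_{g\m}\E_h)=\E_g\E_{gh}$;
\item[(T4)] $\theta_g(\theta_h(a))=w_{g,h}\theta_{gh}(a)w_{g,h}\m$ for
$a\in\E_{h\m}\E_{(gh)\m}$;
\item[(T5)] $w_{1,g}=w_{g,1}=1$;
\item[(T6)] $\theta_g(aw_{h,t})w_{g,ht}=\theta_g(a)w_{g,h}w_{gh,t}$ for
$a\in\E_{g\m}\E_h\E_{ht}$.
\end{enumerate}
The crossed product $\A\rtimes_\Theta G=\bigoplus_g\E_g\de_g$, with
$$(a\de_g)(b\de_h)=\theta_g(\theta_g\m(a)b)w_{g,h}\de_{gh},$$
is associative by \cite[Theorem 2.4]{DES}. A graded algebra will be
called a \emph{twisted partial crossed product} if it is graded
isomorphic to some $\A\rtimes_\Theta G$, and a \emph{partial skew group
algebra} if $\Theta$ can be chosen with all $w_{g,h}=1$.

For the rest of this section $\B$ satisfies (\ref{psg}) and $\A=\B_1$.
Then the $\D_g$ are idempotent ideals of $\A$,
$\D_g\B_g=\B_g=\B_g\D_{g\m}$, $\D_1=\A$ and $\A\B=\B=\B\A$. For a finite
non-empty $F\subseteq G$ put $\D_F=\prod_{f\in F}\D_f$. The order of the
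factors is irrelevant by the following variant of \cite[Lemma 5.3]{DES}.

\begin{lema}\label{easy}
For all $g,h\in G$:
\begin{enumerate}
\item[(i)] $\B_g\B_h=\D_g\B_{gh}=\B_{gh}\D_{h\m}$; in particular,
$\B_g\B=\D_g\B$ and $\B\B_g=\B\D_{g\m}$;
\item[(ii)] $\B_g\D_h=\D_{gh}\B_g$ and $\D_g\D_h=\D_h\D_g$; in
particular, $\B_g\D_F=\D_{gF}\B_g$.
\end{enumerate}
\end{lema}

\begin{proof}
We have $\B_g\B_h=\D_g\B_g\B_h\subseteq\D_g\B_{gh}
=\B_g\B_{g\m}\B_{gh}\subseteq\B_g\B_h$, and the second equality of (i) is
symmetric. Hence
$\B_g\D_h=\B_{gh}\D_{h\m}\B_{h\m}=\B_{gh}\B_{h\m}=\D_{gh}\B_g$. Using
this twice, $\D_g\D_h=\B_g\D_{g\m h}\B_{g\m}=\D_h\D_g$.
\end{proof}

The letters $\I,\J$ will denote idempotent ideals of $\A$. Observe that
$\I\B$ and $\B\I$ are graded one-sided ideals of $\B$, both with
$1$-component $\I$.

\begin{defi}
A partial multiplier $u:\J\to\I$ of degree $g$ is a pair formed by a
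right $\B$-module map $\J\B\ni y\mapsto uy\in\I\B$ and a left
$\B$-module map $\B\I\ni x\mapsto xu\in\B\J$, such that
$$(xu)y=x(uy),\qquad u(\J\B_h)\subseteq\B_{gh},\qquad
(\B_h\I)u\subseteq\B_{hg}$$
for all $x\in\B\I$, $y\in\J\B$ and $h\in G$.
\end{defi}

The product of $u:\J\to\I$ and $u':\J'\to\J$ is the partial multiplier
$uu':\J'\to\I$ given by $(uu')y=u(u'y)$ and $x(uu')=(xu)u'$. This product
is associative, and degrees multiply. If both maps of $u$ are bijective,
then their inverses form a partial multiplier $u\m:\I\to\J$ of degree
$g\m$, because $(xu\m)y=(xu\m)(u(u\m y))=x(u\m y)$. We then call $u$
\emph{invertible}. A partial multiplier $\I\to\I$ of degree $1$
restricts to a multiplier of the algebra $\I$.

\begin{lema}\label{calc}
Let $u:\J\to\I$ be a partial multiplier.
\begin{enumerate}
\item[(i)] For any partial multiplier $v:\J'\to\I'$ and any
$z\in\J\B\I'$ one has $(uz)v=u(zv)$.
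\item[(ii)] If $u$ is invertible, then $\Ad u:a\mapsto uau\m$ is an
algebra isomorphism of $\J$ onto $\I$, and $ua=(\Ad u(a))u$. If
$u':\J'\to\J$ is also invertible, then $\Ad(uu')=\Ad u\circ\Ad u'$.
\item[(iii)] If $u:\D_{g\m}\to\D_g$ is invertible of degree $g$ and
$1,g\m\in F$, then $u$ restricts to an invertible partial multiplier
$\D_F\to\D_{gF}$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) For $z=abc$ with $a\in\J$, $b\in\B$, $c\in\I'$, both sides equal
$(ua)b(cv)$.

(ii) Since $\J\subseteq\J\B\J$, the element $uau\m$ needs no brackets by
(i). It has degree $1$ and lies in $\I\B$, hence in $\I$. For
$a,b\in\J$,
$$((ua)u\m)(u(bu\m))=(ua)(bu\m)=u(ab)u\m.$$
The equality $ua=(\Ad u(a))u$ is clear, and the formula for $\Ad(uu')$
is (i) applied to $z=u'a$ and $v=(u')\m$. In particular, $\Ad(u\m)$ is
inverse to $\Ad u$.

(iii) Comparing homogeneous components gives $u\D_{g\m}=\B_g=\D_gu$.
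Since $g\m\in F$ and $g\in gF$, Lemma~\ref{easy} yields
\begin{align*}
u(\D_F\B)&=(u\D_{g\m})\D_F\B=\D_{gF}\B_g\B=\D_{gF}\B,\\
(\B\D_{gF})u&=\B\D_{gF}(\D_gu)=\B\B_g\D_F=\B\D_F.
\end{align*}
Thus both restricted maps are bijections between the required modules.
\end{proof}

\section{A criterion without non-degeneracy}\label{sec:crit}

The formulas for $\theta_g$ and $w_{g,h}$ in the next proof are those of
\cite[Theorem 6.1]{DES}.

\begin{teo}\label{criterion}
A $G$-graded algebra $\B$ is a twisted partial crossed product if and
only if it satisfies {\rm(\ref{psg})} and for each $g\in G$ there is an
invertible partial multiplier $u_g:\D_{g\m}\to\D_g$ of degree $g$.
\end{teo}

\begin{proof}
Let $\B=\A\rtimes_\Theta G$ and identify $\A$ with $\A\de_1$. Then
$\D_g=\E_gw_{g,g\m}=\E_g$, so that (\ref{psg}) holds. Moreover,
$\D_g\B_h=\E_g\E_h\de_h$ and $\B_h\D_g=\E_h\E_{hg}\de_h$. Put
\begin{align*}
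u_g(a\de_h)&=\theta_g(a)w_{g,h}\de_{gh}&&(a\in\E_{g\m}\E_h),\\
(a\de_h)u_g&=aw_{h,g}\de_{hg}&&(a\in\E_h\E_{hg}).
\end{align*}
By (T3) and the invertibility of the $w$'s, these are bijections
$\D_{g\m}\B_h\to\D_g\B_{gh}$ and $\B_h\D_g\to\B_{hg}\D_{g\m}$. The
multiplication rule gives
$$u_g(d'b)=(\theta_g(d')\de_g)b,\qquad (bd)u_g=b(d\de_g),\qquad
(d\de_g)d'=d(\theta_g(d')\de_g)$$
for $d\in\D_g$, $d'\in\D_{g\m}$ and $b\in\B$. As $\B$ is associative, the
first two equalities show that our maps are module maps, and the third
then shows that $((bd)u_g)(d'b')=(bd)(u_g(d'b'))$. So $u_g$ is an
invertible partial multiplier.

Conversely, let the $u_g$ be given. We may take $u_1$ to be the identity.
The restrictions provided by Lemma~\ref{calc}(iii) will also be denoted
by $u_g$. If $1,g,gh\in F$, then the product
$$w_{g,h}=u_gu_hu_{gh}\m:\ \D_F\to\D_{(gh)\m F}\to\D_{g\m F}\to\D_F$$
is invertible of degree $1$, and enlarging $F$ amounts to restricting
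it. For $F=\{1,g,gh\}$ it gives an invertible multiplier of
$\D_g\D_{gh}$. Set $\E_g=\D_g$ and $\theta_g=\Ad u_g$.

Then (T2) and (T5) are obvious, (T1) comes from Lemma~\ref{easy}, and
(T3) from Lemma~\ref{calc} with $F=\{1,g\m,h\}$. We get (T4) by applying
$\Ad$ to the equality $u_gu_h=w_{g,h}u_{gh}$ of partial multipliers
$\D_F\to\D_{ghF}$, where $F=\{1,h\m,(gh)\m\}$. Next let
$F=\{1,g\m,h,ht\}$ and $a\in\D_F$. By Lemma~\ref{calc},
$$\theta_g(aw_{h,t})=(u_ga)w_{h,t}u_g\m=\theta_g(a)u_gw_{h,t}u_g\m,$$
and, as partial multipliers $\D_{gF}\to\D_{gF}$,
$$u_gw_{h,t}u_g\m w_{g,ht}=u_gu_hu_tu_{ght}\m=w_{g,h}w_{gh,t}.$$
This proves (T6), so we have a twisted partial action $\Theta$ on $\B_1$.

The map $a\de_g\mapsto au_g$ is a $k$-linear bijection of $\D_g\de_g$
onto $\B_g$. If $a\in\D_g$, $b\in\D_h$ and
$c=\theta_g\m(a)b\in\D_{g\m}\D_h$, then $(au_g)b=u_gc$, and so
$$(au_g)(bu_h)=(u_gc)u_h=(\theta_g(c)u_g)u_h=(\theta_g(c)w_{g,h})u_{gh}.$$
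Hence $\B_1\rtimes_\Theta G\cong\B$ as graded algebras.
\end{proof}

\begin{remark}\label{prep}
If $\B$ is a partial skew group algebra, then by (T4) the partial
multipliers constructed in the first half of the proof satisfy
$u_g(u_ha)=u_{gh}a$ for all $a\in\D_{h\m}\D_{(gh)\m}$.
\end{remark}

\section{Dual pairs and the Eilenberg trick}\label{sec:pairs}

In this section $\B$ satisfies (\ref{psg}) and $\A=\B_1$. A \emph{dual
pair} $U=(Q,P)$ consists of a graded left $\B$-module $Q$, a graded right
$\B$-module $P$ and a $k$-bilinear map
$\langle\ ,\ \rangle:Q\times P\to\B$, which is left $\B$-linear in $Q$,
right $\B$-linear in $P$ and satisfies
$\langle Q_g,P_h\rangle\subseteq\B_{gh}$. The pairing may be degenerate.
A \emph{morphism} $f:(Q,P)\to(Q',P')$ is a pair of degree preserving
module maps $P\ni\xi\mapsto f\xi\in P'$ and
$Q'\ni\eta\mapsto\eta f\in Q$ with
$\langle\eta f,\xi\rangle=\langle\eta,f\xi\rangle$. Morphisms are
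composed in the same way as partial multipliers.

The direct sum of a family of dual pairs is formed by the direct sums of
the modules, different summands being orthogonal. We write $U^{(X)}$ for
the sum of $X$ copies of $U$. The notation $U\preceq V$ means that there
are morphisms $\iota:U\to V$ and $\pi:V\to U$ with $\pi\iota=1$. This
relation is transitive and compatible with direct sums.

\begin{lema}\label{swindle}
If $X$ is infinite, $U\preceq V^{(X)}$ and $V\preceq U^{(X)}$, then
$U^{(X)}\cong V^{(X)}$.
\end{lema}

\begin{proof}
Write $U=(Q,P)$ and $V^{(X)}=(Q',P')$, take $\iota,\pi$ as above, and put
$$Q''=\{\eta\in Q':\eta\iota=0\},\qquad P''=\{\xi\in P':\pi\xi=0\}.$$
Then $Q'=Q\pi\oplus Q''$ and $P'=\iota P\oplus P''$ as graded modules.
Furthermore, $\langle\eta\pi,\iota\xi\rangle=\langle\eta,\xi\rangle$ and
$\langle Q\pi,P''\rangle=0=\langle Q'',\iota P\rangle$. Hence
$V^{(X)}\cong U\oplus W$ with $W=(Q'',P'')$. Since $X$ is infinite,
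$$V^{(X)}\cong(V^{(X)})^{(X)}\cong U^{(X)}\oplus W^{(X)}
\cong U^{(X)}\oplus U^{(X)}\oplus W^{(X)}\cong U^{(X)}\oplus V^{(X)}.$$
By symmetry the last pair is also isomorphic to $U^{(X)}$.
\end{proof}

For $g\in G$ the \emph{shift} $gU$ has the same modules and pairing as
$U$, but the elements of $P_h$ are given degree $gh$ and those of $Q_h$
degree $hg\m$. Shifting preserves morphisms and direct sums, and
$g(hU)=(gh)U$. An idempotent ideal $\I$ of $\A$ gives the dual pair
$U(\I)=(\B\I,\I\B)$, paired by multiplication. By definition, a morphism
$gU(\J)\to U(\I)$ is the same thing as a partial multiplier $\J\to\I$ of
degree $g$. We need the matrix form of this observation, in which the
elements of $(\I\B)^{(X)}$ are viewed as columns and those of
$(\B\I)^{(X)}$ as rows.

\begin{lema}\label{columns}
Let $X\neq\emptyset$. Letting a morphism act on each column of a matrix
from the left, and on each row from the right, identifies the morphisms
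$(gU(\J))^{(X)}\to U(\I)^{(X)}$ with the partial multipliers
$\FM_X(\J)\to\FM_X(\I)$ of degree $g$ of $\FM_X(\B)$. Isomorphisms
correspond to invertible partial multipliers.
\end{lema}

\begin{proof}
For $k$-submodules $M,N$ of $\B$ one has
\begin{equation}\label{matprod}
\FM_X(M)\FM_X(N)=\FM_X(MN).
\end{equation}
The columns of a product $YZ$ are right linear combinations of the
columns of $Y$, its rows are left linear combinations of the rows of
$Z$, and its entries are pairings of rows with columns. Therefore a
morphism gives a partial multiplier, which obviously determines it.

Let now $u$ be a partial multiplier. For $\xi\in(\J\B)^{(X)}$ denote by
$\xi^{[y]}$ the matrix with $y$-th column $\xi$ and zeros elsewhere, and
fix $o\in X$. As $\B^2=\B$, we can write $\xi=\sum_n\xi_nb_n$ with
$\xi_n\in(\J\B)^{(X)}$ and $b_n\in\B$. Then
$$u\xi^{[y]}=\sum_n(u\xi_n^{[o]})(b_ne_{oy}).$$
So $u\xi^{[y]}=(f\xi)^{[y]}$ for a column $f\xi$ which does not depend
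on $y$. Multiplying $\xi^{[o]}$ by $be_{oo}$ we see that $f$ is a right
$\B$-module map. Symmetrically, $u$ acts on all rows by a single left
$\B$-module map $\eta\mapsto\eta f$. Both maps have the right degrees,
and $\langle\eta f,\xi\rangle=\langle\eta,f\xi\rangle$ is the
$(o,o)$-entry of $(Yu)\xi^{[o]}=Y(u\xi^{[o]})$, where $Y$ has $o$-th row
$\eta$. Finally, the maps of $u$ are bijective exactly when those of $f$
are.
\end{proof}

With a family $\Lambda=(g_i,\I_i)_i$ of elements of $G$ and idempotent
ideals of $\A$ we associate the dual pair and the matrix algebra
$$U(\Lambda)=\bigoplus_ig_iU(\I_i),\qquad
\K(\Lambda)=\bigoplus_{i,j}\I_i\B\I_j\,e_{ij}.$$
We grade $\K(\Lambda)$ by giving $be_{ij}$ the degree $g_ihg_j\m$ when
$b\in\I_i\B_h\I_j$.

\begin{lema}\label{compacts}
If $U(\Lambda)\cong U(\Lambda')$, then $\K(\Lambda)\cong\K(\Lambda')$ as
graded algebras.
\end{lema}

\begin{proof}
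Let $f:U(\Lambda)\to U(\Lambda')$ be an isomorphism. Since $\B^2=\B$, the
algebra $\K(\Lambda)$ is spanned by the matrix products $\xi\eta$ of a
column $\xi$ and a row $\eta$ of $U(\Lambda)$. Put
$$\Phi\Big(\sum_n\xi_n\eta_n\Big)=\sum_n(f\xi_n)(\eta_nf\m).$$
Suppose that $\sum_n\xi_n\eta_n=0$. Applying $f$ to each column of this
matrix we get $\sum_n(f\xi_n)\eta_n=0$, and applying $f\m$ to each row of
the latter we get $\sum_n(f\xi_n)(\eta_nf\m)=0$. Thus $\Phi$ is well
defined, and $f\m$ provides its inverse. It is multiplicative because
$(\xi\eta)(\xi'\eta')=(\xi\langle\eta,\xi'\rangle)\eta'$ and
$\langle\eta f\m,f\xi'\rangle=\langle\eta,\xi'\rangle$. It is graded
because $\xi\eta$ has degree $ht$ whenever $\xi$ and $\eta$ have degrees
$h$ and $t$ in $U(\Lambda)$.
\end{proof}

\section{The stable criterion}\label{sec:stable}

\begin{defi}\label{frame}
Let $\B$ satisfy {\rm(\ref{psg})}. An $X$-frame of degree $g$ from $\J$
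to $\I$ is a family of partial multipliers $p_x:\J\to\I$ of degree $g$
and $q_x:\I\to\J$ of degree $g\m$ $(x\in X)$, such that for every
$d\in\I$:
\begin{enumerate}
\item[(F1)] $q_xd=0$ and $dp_x=0$ for all but finitely many $x$;
\item[(F2)] $\sum_xp_x(q_xd)=d=\sum_x(dp_x)q_x$.
\end{enumerate}
When the ideals are not mentioned, we mean $\J=\D_{g\m}$ and $\I=\D_g$.
\end{defi}

By adding zeros, an $X$-frame can be turned into a frame indexed by any
larger set.

\begin{lema}\label{retract}
An $X$-frame of degree $g$ from $\J$ to $\I$ exists if and only if
$U(\I)\preceq(gU(\J))^{(X)}$.
\end{lema}

\begin{proof}
Suppose that a frame is given. By linearity, the conditions on $q_xd$ in
(F1) and (F2) hold for all $d\in\I\B$, and those on $dp_x$ hold for all
$d\in\B\I$. Therefore
$$\iota\xi=(q_x\xi)_x,\quad(\eta_x)_x\,\iota=\sum_x\eta_xq_x,\quad
\pi(\xi_x)_x=\sum_xp_x\xi_x,\quad\eta\pi=(\eta p_x)_x$$
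define morphisms $\iota:U(\I)\to(gU(\J))^{(X)}$ and
$\pi:(gU(\J))^{(X)}\to U(\I)$ with $\pi\iota=1$.

Conversely, given such $\iota$ and $\pi$, let $p_x$ be the inclusion of
the $x$-th summand followed by $\pi$, and let $q_x$ be $\iota$ followed
by the projection onto that summand. These are partial multipliers of
degrees $g$ and $g\m$, and the four formulas above hold. Now (F1) says
that $\iota d$ and $d\pi$ lie in direct sums, and (F2) follows from
$\pi\iota=1$.
\end{proof}

We come to our main result.

\begin{teo}\label{main}
Let $\B$ be any algebra graded by a group $G$, and let $X$ be an infinite
set. Then $\FM_X(\B)$ is a twisted partial crossed product if and only if
the following two conditions hold for every $g\in G$:
\begin{enumerate}
\item[(i)] $\B_g\B_{g\m}\B_g=\B_g$;
\item[(ii)] $\B$ has an $X$-frame of degree $g$.
\end{enumerate}
\end{teo}

\begin{proof}
By (\ref{matprod}), $\FM_X(\B)$ satisfies (\ref{psg}) exactly when $\B$
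does, and the ideal of $\FM_X(\B_1)$ attached to $g$ is $\FM_X(\D_g)$. So
we may assume (i). Write $U_g=U(\D_g)$. By Theorem~\ref{criterion} and
Lemma~\ref{columns}, $\FM_X(\B)$ is a twisted partial crossed product if
and only if
\begin{equation}\label{stableiso}
U_g^{(X)}\cong(gU_{g\m})^{(X)}
\end{equation}
for all $g\in G$. If (\ref{stableiso}) holds, then
$U_g\preceq(gU_{g\m})^{(X)}$, and Lemma~\ref{retract} gives an $X$-frame
of degree $g$. Conversely, $X$-frames of degrees $g$ and $g\m$ give
$$U_g\preceq(gU_{g\m})^{(X)}\qquad\text{and}\qquad
U_{g\m}\preceq(g\m U_g)^{(X)}.$$
Shifting the second relation by $g$ we obtain
$gU_{g\m}\preceq U_g^{(X)}$, and (\ref{stableiso}) follows from
Lemma~\ref{swindle}.
\end{proof}

\section{Removing the twisting}\label{sec:untwist}

Let $\B$ satisfy (\ref{psg}), put $\A=\B_1$, and consider the family
$\Gamma=(r,\D_{r\m})_{r\in G}$. The partial action in the next lemma is
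the canonical partial action of \cite{ADE}, and the isomorphism is a
restriction of the duality isomorphism of \cite[Section 2]{ADE}. We
include the verification.

\begin{lema}\label{smash}
$\K(\Gamma)$ is a partial skew group algebra.
\end{lema}

\begin{proof}
For a finite non-empty $F\subseteq G$ put
$$T_F=\bigoplus_{r,s\in G}\D_{r\m F}\B_{r\m s}\,e_{r,s}
\subseteq\FM_G(\B).$$
By Lemma~\ref{easy}, the $(r,s)$-entries of $T_FT_{F'}$ form the module
$$\sum_{t\in G}\D_{r\m(F\cup F')}\B_{r\m t}\B_{t\m s}
=\D_{r\m(F\cup F')}\B_{r\m s},$$
the term with $t=r$ containing all the others. So
$T_FT_{F'}=T_{F\cup F'}$. Let $\Delta_t$ be the permutation matrix over
$k$ with $\Delta_te_{r,s}=e_{tr,s}$ and $e_{r,s}\Delta_t=e_{r,t\m s}$.
Then $\beta_t(a)=\Delta_ta\Delta_t\m$ defines an action of $G$ on
$\FM_G(\B)$ with $\beta_t(T_F)=T_{tF}$. It follows that the ideals
$\E_t=T_{\{1,t\}}$ of $T_{\{1\}}$ and the maps
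$\beta_t:\E_{t\m}\to\E_t$ satisfy (T1)--(T6) with all $w_{g,h}=1$.

In the crossed product $(a\de_g)(b\de_h)=a\beta_g(b)\de_{gh}$, so that
$a\de_t\mapsto a\Delta_t$ is a homomorphism into $\FM_G(\B)$, injective
on each component. The $(r,s)$-entries of $\E_t\Delta_t$ form the module
$$\D_{r\m}\D_{r\m t}\B_{r\m ts}=\D_{r\m}\B_{r\m ts}\D_{s\m}.$$
Hence $\E_t\Delta_t$ is precisely the $t$-component of $\K(\Gamma)$, and
our homomorphism is a graded isomorphism onto $\K(\Gamma)$.
\end{proof}

An $X$-frame of degree $g$ from $\A$ to $\D_g$ will be called
\emph{global}.

\begin{teo}\label{untwist}
Let $\B$ satisfy {\rm(\ref{psg})} and let $X$ be an infinite set with
$|X|\geq|\supp\B|$. If $\B$ has a global $X$-frame of every degree, then
$\FM_X(\B)$ is a partial skew group algebra.
\end{teo}

\begin{proof}
Applying Lemma~\ref{retract} to a global frame of degree $r\m$ and
shifting by $r$, we get $rU(\D_{r\m})\preceq U(\A)^{(X)}$. The pair on
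the left is zero unless $r\in\supp\B$. Summing over $r$ we obtain
$U(\Gamma)\preceq U(\A)^{(X)}$. Also $U(\A)$ is the summand of
$U(\Gamma)$ indexed by $r=1$. Hence $U(\A)^{(X)}\cong U(\Gamma)^{(X)}$ by
Lemma~\ref{swindle}. Lemma~\ref{compacts}, applied to $X$ copies of
$(1,\A)$ and $X$ copies of $\Gamma$, now gives a graded isomorphism
$$\FM_X(\B)\cong\FM_X(\K(\Gamma)).$$
The right hand side is the crossed product by the entrywise extension of
the partial action of Lemma~\ref{smash}.
\end{proof}

\begin{cor}\label{strong}
Suppose that $\B_g\B_h=\B_{gh}$ for all $g,h\in G$, and let $S$ generate
$G$. The following are equivalent:
\begin{enumerate}
\item[(i)] for some infinite $X$, $\FM_X(\B)$ is the skew group algebra
of a global action;
\item[(ii)] for some infinite $X$, $\FM_X(\B)$ is a twisted partial
crossed product;
\item[(iii)] $\B$ has frames of degrees $g$ and $g\m$ for every $g\in S$.
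\end{enumerate}
\end{cor}

\begin{proof}
In view of Theorem~\ref{main}, only (iii)$\Rightarrow$(i) needs proof.
Here $\D_g=\A$ for all $g$, so every frame is global. Take an infinite
$X$ at least as large as $G$ and as all the given frames. The elements
$g$ with $U(\A)^{(X)}\cong(gU(\A))^{(X)}$ form a subgroup of $G$, which
contains $S$ by the proof of Theorem~\ref{main}. So there are $X$-frames
of all degrees, and Theorem~\ref{untwist} applies. The action obtained
is global, as its domains are $\FM_X(\D_g)=\FM_X(\A)$.
\end{proof}

\section{Algebras with partitions of unity}\label{sec:pou}

\begin{defi}
A partition of unity in an algebra $\R$ is a family $(a_i)$ of elements
of $\R$ such that, for each $r\in\R$, one has $a_ir=0=ra_i$ for all but
finitely many $i$, and $\sum_ia_ir=r=\sum_ira_i$.
\end{defi}

The orthogonal local units of \cite{DES} are exactly the partitions of
unity consisting of orthogonal idempotents. If $\R$ is
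\emph{$\sigma$-unital}, that is, if it has a sequence $(c_n)_{n\geq1}$
such that each $r\in\R$ satisfies $c_nr=r=rc_n$ for all large $n$, then
the differences $c_n-c_{n-1}$, with $c_0=0$, form a partition of unity.

An algebra with a partition of unity is \emph{$s$-unital}, meaning that
$r\in\R r\cap r\R$ for all $r$. By \cite{T}, any finite subset of an
$s$-unital algebra has a common left unit $e$ and a common right unit
$f$, and then $e+f-fe$ is a two-sided unit for it. Consequently an
$s$-unital algebra spanned by a countable set is $\sigma$-unital.

\begin{teo}\label{pou}
Let $\B$ satisfy {\rm(\ref{psg})} and let $X$ be an infinite set. Suppose
that for each $g\neq1$ the algebra $\D_g$ has a partition of unity with
at most $|X|$ members. Then $\FM_X(\B)$ is a twisted partial crossed
product. If also $|X|\geq|\supp\B|$, then $\FM_X(\B)$ is a partial skew
group algebra.
\end{teo}

\begin{proof}
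By Theorems~\ref{main} and~\ref{untwist} it suffices to find an $X$-frame
of degree $g$ from $\J$ to $\D_g$, both for $\J=\D_{g\m}$ and for
$\J=\B_1$. For $g=1$ take the single pair $p=q=1$.

Let $g\neq1$. By Lemma~\ref{easy}(i), for either choice of $\J$ the
elements of $\B_g$ and of $\B_{g\m}$ act by multiplication as partial
multipliers $\J\to\D_g$ and $\D_g\to\J$, respectively. Let $(a_i)$ be the
partition of unity of $\D_g$, and write each $a_j$ as a finite sum
$\sum_ny_{jn}z_{jn}$ with $y_{jn}\in\B_g$ and $z_{jn}\in\B_{g\m}$. For
each quadruple $x=(i,j,l,n)$ with $a_ia_j\neq0$ and $a_ja_l\neq0$ put
$$p_x=a_iy_{jn}\in\B_g,\qquad q_x=z_{jn}a_l\in\B_{g\m}.$$
Only finitely many of these quadruples have a given $i$, and only
finitely many have a given $l$. Hence there are at most $|X|$ of them,
and (F1) holds. The triples $(i,j,l)$ which were left out satisfy
$a_ia_ja_l=0$, so that for $d\in\D_g$
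$$\sum_xp_xq_xd=\sum_l\sum_j\sum_ia_ia_ja_ld=d.$$
The other half of (F2) is symmetric.
\end{proof}

The next fact is an algebraic counterpart of the theorems of Exel and
Sehnem in which, as in the $C^*$-case, the approximate units need not be
idempotent.

\begin{cor}
Let $\B$ be a countably generated $G$-graded $k$-algebra satisfying
{\rm(\ref{psg})}, with $\D_g$ $s$-unital for every $g\neq1$. Then
$\FM_{\mathbb N}(\B)$ is a partial skew group algebra.
\end{cor}

\begin{proof}
$\B$ is spanned by countably many homogeneous elements. So $\supp\B$ is
countable, and each $\D_g$ with $g\neq1$ is countably spanned, hence
$\sigma$-unital.
\end{proof}

\begin{ex}
Let $\mathcal G$ be a locally compact Hausdorff \'etale groupoid with
metrizable unit space, and let $c:\mathcal G\to G$ be a continuous
homomorphism into a discrete group. The complex convolution algebra
$\B=C_c(\mathcal G)$ is graded by $\B_g=C_c(c\m(g))$. We claim that it is
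stably a partial skew group algebra.

The range $O_g$ of $c\m(g)$ is open in the unit space and paracompact.
So it has a locally finite continuous partition of unity $(a_i)$, each
$a_i$ having compact support in the range of an open bisection
$S_i\subseteq c\m(g)$. Choose a continuous $b_i$ with compact support in
the same range and with $a_ib_i=a_i$. Lifting $a_i$ to $S_i$ and $b_i$ to
$S_i\m$, we get two functions whose convolution is $a_i$. Thus
$a_i\in\D_g$. By compactness of supports, $f=\sum_ia_if$ for $f\in\B_g$
and $f'=\sum_if'a_i$ for $f'\in\B_{g\m}$, with finitely many non-zero
terms. Hence (\ref{psg}) holds, $(a_i)$ is a partition of unity in
$\D_g$, and Theorem~\ref{pou} applies.
\end{ex}

\begin{remark}\label{corner}
For $X\neq\emptyset$, an algebra $\R$ has a partition of unity if and
only if $\FM_X(\R)$ has one. In one direction take the matrices
$a_ie_{xx}$ $(x\in X)$. In the other, take the $(o,o)$-entries of the
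members of a partition, for a fixed $o\in X$.
\end{remark}

We obtain a common extension of Ara's theorem \cite{Ara} and of
\cite[Corollary 8.4]{DES}, together with a converse.

\begin{cor}
Let $\R$ and $\R'$ be algebras linked by a Morita context with unital
bimodules $M,M'$ and surjective pairings, and suppose that $\R$ has a
partition of unity. Then $\FM_X(\R)\cong\FM_X(\R')$ for some infinite $X$
if and only if $\R'$ has a partition of unity. In that case any infinite
$X$ at least as large as the two partitions will do.
\end{cor}

\begin{proof}
Necessity follows from Remark~\ref{corner}. For sufficiency, grade the
linking algebra $\B$ by an infinite cyclic group $\langle g\rangle$, with
$\B_1=\R\oplus\R'$, $\B_g=M$ and $\B_{g\m}=M'$. Then (\ref{psg}) holds,
$\D_g=\R$ and $\D_{g\m}=\R'$. The map $\theta_g$ furnished by
Theorem~\ref{pou} is the required isomorphism.
\end{proof}

Among $s$-unital algebras, those with partitions of unity form the
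largest class for which Theorem~\ref{pou} remains true. The construction
which shows this is an $s$-unital analogue of the passage from local
units to orthogonal ones in \cite{AM}.

\begin{prop}\label{optimal}
Let $\R$ be any $s$-unital algebra without a partition of unity, and let
$g\in G$, $g^2\neq1$. There is a unital $G$-graded algebra $\B$
satisfying {\rm(\ref{psg})}, with $\supp\B=\{1,g,g\m\}$, such that
$\D_g\cong\R$, $\D_{g\m}$ has a partition of unity, and $\FM_X(\B)$ is
not a twisted partial crossed product for any $X\neq\emptyset$.
\end{prop}

\begin{proof}
For each $r\in\R$ put $c_{r,0}=0$ and choose inductively a two-sided unit
$c_{r,n}\in\R$ for the set $\{r,c_{r,0},\dots,c_{r,n-1}\}$. Let $P_r$ be
the right ideal of all $a\in\R$ with $c_{r,n}a=a$ for all large $n$, and
define the left ideal $Q_r$ symmetrically. Both contain $r$ and all the
$c_{r,n}$. In the algebra of finitely supported matrices over $\R$
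indexed by $\R\sqcup\{*\}$ set
$$M=\bigoplus_rQ_re_{*r},\qquad M'=\bigoplus_rP_re_{r*}.$$
Since $r=rc_{r,1}\in Q_rP_r$, we have $MM'=\R e_{**}$. As $\R$ is
$s$-unital, $MM'M=M$ and $M'MM'=M'$. Moreover,
$c_{r,n}=c_{r,n}c_{r,n+1}\in P_rQ_r$, and the elements
$(c_{r,n}-c_{r,n-1})e_{rr}$ $(r\in\R,\ n\geq1)$ form a partition of unity
in $M'M=\bigoplus_{r,s}P_rQ_se_{rs}$.

Adjoin an identity element and put
$$\B_1=k1\oplus MM'\oplus M'M,\qquad\B_g=M,\qquad\B_{g\m}=M'.$$
This defines a graded algebra satisfying (\ref{psg}). If $\FM_X(\B)$ were
a twisted partial crossed product, then $\FM_X(\R)$ would be isomorphic
to $\FM_X(M'M)$, contrary to Remark~\ref{corner}.
\end{proof}

\section{Examples with degeneracy and with a persistent
twisting}\label{sec:ex}

Apart from (\ref{psg}), the criterion of \cite[Theorem 6.1]{DES} asks
that each linking algebra
$$\mathcal C_g=\begin{pmatrix}\D_g&\B_g\\ \B_{g\m}&\D_{g\m}\end{pmatrix}$$
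have multipliers $u,v$ with $uv=e_{11}$ and $vu=e_{22}$. For degenerate
algebras this is strictly weaker than the condition of
Theorem~\ref{criterion}.

\begin{ex}
Over any field $k$ there is a ${\mathbb Z}^2$-graded algebra which
satisfies (\ref{psg}) and the above condition on the $\mathcal C_g$'s,
but is not a twisted partial crossed product.
\end{ex}

\begin{proof}
Let $K=k(q)$ be the field of rational functions. Let $C$ be the
commutative idempotent $K$-algebra with basis $t^r$, where
$r\in{\mathbb Q}$ and $0<r\leq1$, in which $t^rt^{r'}$ equals $t^{r+r'}$
if $r+r'\leq1$ and is zero otherwise. Consider
$$\tilde\B=\bigoplus_{g\in{\mathbb Z}^2}Cz_g,\qquad
(cz_g)(c'z_h)=q^{\det(g,h)}cc'z_{g+h}.$$
The subspace $Z=\bigoplus_gKtz_g$ annihilates $\tilde\B$ on both sides.
So $N=\bigoplus_gktz_g$ is a graded ideal of the $k$-algebra $\tilde\B$,
and we set $\B=\tilde\B/N$. This algebra is strongly graded. Since
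$\det(g,-g)=0$, each $\mathcal C_g$ is the algebra of $2\times2$-matrices
over $C/kt$, and we can take $u=e_{12}$, $v=e_{21}$.

Suppose that $\B$ is a twisted partial crossed product.
Theorem~\ref{criterion} gives automorphisms $L_g$ of the right
$\B$-module $\B$ of every degree $g$. They and their inverses preserve
$\{y\in\B:y\B=0\}=Z/N$, and so induce automorphisms $\bar L_g$ of the
right module $\tilde\B/Z=\bigoplus_h\bar Cz_h$, where $\bar C=C/Kt$. Write
$\bar L_g(cz_0)=\mu_g(c)z_g$. Then $\mu_g(cc')=\mu_g(c)c'$. Since
$\bar C$ is commutative and idempotent, the $\mu_g$ are $K$-linear, they
commute because $\mu_g\mu_h(cc')=\mu_h(c)\mu_g(c')=\mu_h\mu_g(cc')$, and
$$\bar L_g(cz_h)=q^{\det(g,h)}\mu_g(c)z_{g+h}.$$
Hence, for $a=(1,0)$ and $b=(0,1)$, the map $L=L_aL_bL_a\m L_b\m$ induces
multiplication by $q^2$ on $\tilde\B/Z$. Let $y=t^{1/2}z_0+N$. Then
$y^2=0$, whereas $L(y^2)=L(y)y=q^2tz_0+N\neq0$, a contradiction.
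\end{proof}

Finally we show that the word ``twisted'' cannot be deleted from
Theorem~\ref{main}, even when the domains have local units. Let $\Omega$
be the first uncountable ordinal. Using the order topology, consider the
compact totally disconnected space $T=[0,\Omega]^3$ and its open subsets
$$W=[0,\Omega)^3,\qquad V_{ij}=\{t\in T:t_i<\Omega,\ t_j<\Omega\}
\quad(1\leq i,j\leq3,\ i\neq j).$$
If $i,j,l$ are distinct, then $V_{ij}\cap V_{jl}=W$. We shall use a
familiar property of $\Omega$ in the following form.

\begin{lema}\label{eventually}
A locally constant function $f$ from $V_{ij}$ to any set is constant on
$V_{ij}\cap[\alpha,\Omega]^3$ for some $\alpha<\Omega$.
\end{lema}

\begin{proof}
By density it is enough to find $\alpha$ such that $f$ is constant on
$[\alpha,\Omega)^3$. If there is none, choose inductively ordinals
$\alpha_1<\alpha_2<\dots<\Omega$ and points
$y_n,y_n'\in[\alpha_n,\alpha_{n+1})^3$ with $f(y_n)\neq f(y'_n)$. Then
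$\beta=\sup\alpha_n<\Omega$, and both sequences converge to
$(\beta,\beta,\beta)\in W$. So $f$ is not constant near that point, a
contradiction.
\end{proof}

The construction below imitates the twisting of the matrix algebra of an
open cover by a \v{C}ech cocycle \cite{RTa}.

\begin{teo}\label{persistent}
Let $G$ be any group with at least three elements. There is a twisted
partial action of $G$ on a commutative unital $k$-algebra, all of whose
domains have local units, such that for its crossed product $\B$ and
every $X\neq\emptyset$ the algebra $\FM_X(\B)$ is not a partial skew
group algebra.
\end{teo}

\begin{proof}
Let $K=k[s,s\m]$ be the Laurent polynomial ring, $\mathcal L$ the algebra
of locally constant functions $T\to K$, and
$$\R=\{f\in\mathcal L:f(T\setminus W)\subseteq k\}.$$
For an open $V\subseteq T$ let $\R(V)$ be the ideal of $\R$ formed by the
functions vanishing outside $V$. The characteristic functions of the
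compact open subsets of $V$ are local units for $\R(V)$. Hence
$\R(V)\R(V')=\R(V\cap V')$. Note also that $s\R(W)=\R(W)$. Writing
$\R_{ij}=\R(V_{ij})=\R_{ji}$, we conclude that
$$\B=\begin{pmatrix}\R&\R_{12}&s\R_{13}\\ \R_{12}&\R&\R_{23}\\
s\m\R_{13}&\R_{23}&\R\end{pmatrix}$$
is a $k$-subalgebra of $M_3(\mathcal L)$. For $i\neq j$ denote its
$(i,j)$-entry by $c_{ij}\R_{ij}$, where $c_{13}=s$, $c_{31}=s\m$ and the
other $c_{ij}$ equal $1$.

Choose distinct $g_1,g_2,g_3\in G$ and give the position $(i,j)$ the
degree $g_ig_j\m$. Then $\B_1\cong\R^3$. Fix $g\neq1$. In a pair $(i,j)$
with $g_ig_j\m=g$ each index determines the other. With all sums taken
over these pairs, we therefore have
$$\B_g=\bigoplus c_{ij}\R_{ij}e_{ij},\qquad
\D_g=\bigoplus\R_{ij}e_{ii},\qquad\D_{g\m}=\bigoplus\R_{ij}e_{jj}.$$
So (\ref{psg}) holds and the $\D_g$ have local units. The matrix
$m_g=\sum c_{ij}e_{ij}\in M_3(\mathcal L)$ satisfies
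$m_g\D_{g\m}=\B_g=\D_gm_g$ and $m_gm_{g\m}=\sum e_{ii}$. Thus
multiplication by $m_g$ is an invertible partial multiplier
$\D_{g\m}\to\D_g$ of degree $g$, and $\B$ is a twisted partial crossed
product by Theorem~\ref{criterion}.

Suppose that $\FM_X(\B)$ is a partial skew group algebra. By
Remark~\ref{prep} and Lemma~\ref{columns} there are injective right
$\B$-module maps $u_g:(\D_{g\m}\B)^{(X)}\to(\D_g\B)^{(X)}$ of degree $g$
such that
\begin{equation}\label{untwisted}
u_g(u_h\xi)=u_{gh}\xi\qquad\text{for }
\xi\in(\D_{h\m}\D_{(gh)\m})^{(X)}.
\end{equation}
Denote by $[b]_x$ the column with $b$ at position $x$ and zeros
elsewhere. Fix $i\neq j$ and $x\in X$, and put $g=g_ig_j\m$. For
$f\in\R_{ij}$ the entries of $u_g[fe_{jj}]_x$ lie in
$\B_ge_{jj}=c_{ij}\R_{ij}e_{ij}$. So
$$u_g[fe_{jj}]_x=c_{ij}\,\varphi(f)\,e_{ij}$$
for an injective $\R$-linear map $\varphi:\R_{ij}\to\R_{ij}^{(X)}$. For
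$t\in V_{ij}$ define $\varphi^{ij}_x(t)=\varphi(\chi)(t)\in K^{(X)}$,
where $\chi$ is the characteristic function of a compact open
neighbourhood of $t$ in $V_{ij}$. The equality
$\chi\varphi(f)=f\varphi(\chi)$ shows that this does not depend on
$\chi$, and that $\varphi(f)=f\varphi^{ij}_x$ on $V_{ij}$. The function
$\varphi^{ij}_x$ is locally constant, it has values in $k^{(X)}$ outside
$W$, and it vanishes nowhere, since $\varphi$ is injective. By
Lemma~\ref{eventually} it has a constant value $\lambda^{ij}_x$ on some
set $V_{ij}\cap[\alpha,\Omega]^3$. As this set contains points outside
$W$,
\begin{equation}\label{ink}
0\neq\lambda^{ij}_x\in k^{(X)}.
\end{equation}

Now take $g=g_1g_2\m$ and $h=g_2g_3\m$, fix $x\in X$, and let $\chi$ be
the characteristic function of a compact open subset of $W$. We have the
finite sum
$$u_h[\chi e_{33}]_x=\sum_{y\in X}[\chi e_{22}]_y\,(f_ye_{23}),$$
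in which $f_y\in\R(W)$ is the $y$-th coordinate of $\chi\varphi^{23}_x$.
Applying $u_g$ and using (\ref{untwisted}), we find, since $\chi$ is
arbitrary, that
$$\sum_{y\in X}\varphi^{23}_x(t)_y\;\varphi^{12}_y(t)
=s\,\varphi^{13}_x(t)\qquad(t\in W).$$
Let $Y$ be the finite support of $\lambda^{23}_x$. Choose $t\in W$ with
coordinates so large that $\varphi^{23}_x$, $\varphi^{13}_x$ and all
$\varphi^{12}_y$ with $y\in Y$ take their eventual values at $t$. Then
$$\sum_{y\in Y}(\lambda^{23}_x)_y\,\lambda^{12}_y=s\,\lambda^{13}_x.$$
By (\ref{ink}) the left hand side lies in $k^{(X)}$, while the right hand
side is a non-zero element of $(ks)^{(X)}$. This contradiction completes
the proof.
\end{proof}

\begin{remark}
The restriction on $G$ cannot be dropped. Let $G=\{1,g\}$, and let $\B$
be a twisted partial crossed product, with $u=u_g$ as in
Theorem~\ref{criterion}. Then $u\m$ also has degree $g$, so that
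$\left(\begin{smallmatrix}0&u\\ u\m&0\end{smallmatrix}\right)$ is a
partial multiplier $M_2(\D_g)\to M_2(\D_g)$ of degree $g$ whose square is
the identity. Using it in the proof of Theorem~\ref{criterion} gives
$w_{g,g}=1$, and hence $M_2(\B)$ is a partial skew group algebra.
\end{remark}

\end{document}
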